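# Testing General Relativity with Gravitational-Wave Catalogs: Optimal Combination of Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catalog-level tests of general relativity (GR) usually assume that a deviation from GR is either common to all events or drawn from a Gaussian. Here we determine what can be learned when its distribution is arbitrary, for events with Gaussian measurement errors and a Euclidean distribution of signal-to-noise ratios. Detectability is governed by the mean of the deviations and by a logarithmically corrected third moment. We give a closed-form test that detects every population that any test can reliably detect from these measurements. For rare deviations, it asymptotically attains the power of the best test that knows the population in advance. We prove that the common-value, Gaussian hierarchical and fixed-prior mixture methods lack these properties. If a small fraction $\epsilon$ of the sources deviates by a fixed amount, the hierarchical method needs at least of order $\epsilon^{-2}$ events, whereas order $\epsilon^{-1}\ln^{3/2}(1/\epsilon)$ is necessary and sufficient. We also derive limits on the scatter of the deviations that hold for every bounded population and shrink at the optimal rate. The results are analytic, and no data are analyzed.

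## 1. Introduction

General relativity (GR) predicts that a compact binary loses energy to gravitational waves (GWs) and eventually merges. The first evidence came from the orbital decay of a binary pulsar [1]. The detection of GW150914 carried the comparison with theory into the strong-field regime [2], and the tests of the fifth transient catalog now draw on 168 events [3].

Krishnendu and Ohme [4] reviewed these tests at the time of the second catalog [5] and reported consistency with GR in all four classes of tests. Their combined bounds rest on two ways of pooling events. The first assumes a common value of the deviation parameter. The second, hierarchical, method draws the parameter from a Gaussian whose mean $\mu$ and width $\sigma$ are fitted to the data [6,7]. It has been extended to several parameters [8] and remains the standard in catalogs and forecasts [9,10].

Several studies have examined this step. Reference [11] showed that the hierarchical method resolves a scatter of order $N^{-1/4}$ with $N$ equally precise events, and argued that it also detects non-Gaussian populations. Reference [12] stressed that its credible levels are not false-alarm probabilities. Mixture models allow only a fraction of the events to deviate [13], and Reference [14] recently recommended such a model, built from single-event Bayes factors, as standard practice. Reference [15] stacks residuals coherently across source masses. To our knowledge, none of these methods has been shown to be optimal, and the best achievable sensitivity has not been determined.

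Here we solve this problem in a catalog model widely used for such studies [12,16]. We obtain:

- a necessary and sufficient condition for an arbitrary population of deviations to be detectable, and one test that succeeds whenever it holds (Result 1);
- the exact optimal power against rare deviations, which the same test attains (Result 2);
- detectable populations to which the hierarchical method and the method of Reference [14] do not respond (Results 3 and 4);
- upper limits that are valid whatever the shape of the population (Result 5).

The closest statistical precedent is the rank-adjustment test of Chan [17], which weights each p-value by the rank of its precision. We borrow that idea, make the weights summable and add a statistic for the mean. Chan obtained detection exponents for two-component mixtures with light-tailed sample sizes of order $\ln N$. We treat arbitrary populations and the heavy-tailed precisions of GW catalogs. Sparse mixtures with equal errors are treated in References [18–21], and the truncation of the likelihood ratio used below comes from that literature. Reference [22] shows that the largest observation is an optimal statistic for heavy-tailed signal amplitudes, and Reference [23] gives minimax rates for unequal errors.

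Section 2.1 introduces the model and the test, and Section 2.2 proves its optimality. Section 2.3 compares it with existing methods, and Section 2.4 derives the upper limits. Section 3 summarizes the results and their limitations.

## 2. Model-Agnostic Tests of General Relativity from a Catalog of Events

### 2.1. Description of the Catalog and of the Test

#### 2.1.1. Single-Event Measurements and Their Population

A test of GR assigns $d$ deviation parameters $\delta_i$ to event $i$. In the linear-signal approximation [24], their estimate $\hat\delta_i$ is Gaussian with mean $\delta_i$ and covariance $\Gamma_i^{-1}$. The Fisher matrix $\Gamma_i$, marginalized over the GR parameters, is proportional to the square of the signal-to-noise ratio (SNR) $\rho_i$. With $\rho_{\rm th}$ the catalog threshold, define

$$
r_i=\rho_i/\rho_{\rm th},\qquad z_i=\Gamma_i^{1/2}\hat\delta_i,\qquad a_i=\Gamma_i^{1/2}\delta_i/r_i .
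$$

Then

$$
z_i=r_ia_i+\xi_i, \tag{1}
$$

where $\xi_i$ is the noise. The length $|a_i|$ is the residual SNR that the source would leave if it were placed at threshold. To leading order, the fitting factor obeys $1-\mathrm{FF}_i=|a_i|^2/(2\rho_{\rm th}^2)$.

We make three assumptions.

- **(A1)** The $\xi_i$ are independent standard Gaussian vectors in $\mathbb R^d$, independent of all $r_j$ and $a_j$.
- **(A2)** The $a_i$ are independent draws from a distribution $G$, independent of the $r_j$, with $|a_i|\le A$ for a fixed $A$.
- **(A3)** The $r_i$ are independent, with $P(r>x)=x^{-3}$ for $x\ge1$.

For sources uniform in Euclidean volume, the SNR of a detected event follows (A3) and is independent of the source properties [25]. Hence (A2) allows any bounded dependence of the deviation on masses, spins or hidden charges. It excludes propagation effects, which grow with distance.

The distribution $G$ describes the detected sources. It is otherwise arbitrary and may depend on $N$. GR is the case $a=0$. We write $P_0$ and $P_G$ for the laws of the catalog, $\langle\cdot\rangle$ for an average over $G$, and $\bar a=\langle a\rangle$.

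A *test* is any decision based on the pairs $(r_i,z_i)$. Its *level* bounds its false-alarm probability, and its *power* is its probability of rejecting GR under $P_G$. Limits are taken as $N\to\infty$, and $O_p$ means bounded in probability. The constants $c,C>0$ do not depend on $N$ or $G$.

It is convenient to use

$$
v=N/r^3,\qquad u=N|a|^3,\qquad \theta=ra,\qquad\text{so that}\quad |\theta|^3=u/v .
$$

By (A3), $v$ is uniform on $(0,N)$. With $L(x)=\ln(e+x)$, the central quantities are

$$
\psi(u)=\frac{u}{[2L(u)]^{3/2}},\qquad \Lambda=\langle\psi(u)\rangle,\qquad D=N|\bar a|^2+\Lambda . \tag{2}
$$

For $\kappa\ge1/2$, let $V_\kappa(u)$ be the root $V$ of $V[2\kappa L(V)]^{3/2}=u$. The condition $v<V_\kappa(u)$ is equivalent to $|\theta|^2>2\kappa L(v)$. The ratio $V_\kappa(u)/\psi(u)=[L(u)/\kappa L(V)]^{3/2}$ is continuous and tends to $\kappa^{-3/2}$ as $u\to0$ and as $u\to\infty$. Therefore

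$$
V_\kappa(u)\le u,\qquad c\,\psi(u)\le V_\kappa(u)\le C\,\psi(u). \tag{3}
$$

We label the events so that $r_1\ge\dots\ge r_N$. The pairs $(a_k,\xi_k)$ remain independent and identically distributed. For large $B$, binomial Chernoff bounds show that the event

$$
\mathcal E_B=\{k/B\le v_k\le Bk\ \text{ for all }k\}
$$

fails with probability at most $\sum_{k\ge1}[(e/B)^k+e^{-Bk/8}]$. This tends to zero as $B\to\infty$, so it suffices to prove statements in probability on $\mathcal E_B$ for each fixed $B$. There,

$$
\sum_k v_k^{-4/3}\le C,\qquad N\le R^2\equiv\sum_k r_k^2\le CN,\qquad \sum_k r_k^4\le CN^{4/3}. \tag{4}
$$

#### 2.1.2. Rank-Weighted Test

Fix a level $\alpha\in(0,1)$. Set $\omega_0=1/2$, and take $\omega_k\propto1/[kL(k)^2]$ for $1\le k\le N$, normalized so that $\sum_{k=0}^N\omega_k=1$. Define thresholds by

$$
P(|\xi|\le t_k)=(1-\alpha)^{\omega_k},
$$

and call event $k$ *flagged* if $|z_k|>t_k$. The rank-weighted test rejects GR if

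$$
\text{some event is flagged}\qquad\text{or}\qquad |S|>t_0,\quad\text{where } S=R^{-1}\sum_k r_kz_k . \tag{5}
$$

Under GR, $S$ is standard Gaussian given the SNRs. The Gaussian correlation inequality states that, for a centered Gaussian measure, an intersection of symmetric convex sets has at least the product of their probabilities [26]. The test therefore accepts GR with probability at least $1-\alpha$. This holds for every $N$ and every set of SNRs, and needs only (A1).

For $k\ge1$ the thresholds increase with $k$. Since $\sum_k1/[kL(k)^2]$ converges, the Gaussian tail gives, uniformly in $N$,

$$
t_k^2\le CL(k),\qquad t_k^2/(2\ln k)\to1\quad(k\to\infty). \tag{6}
$$

Let $s_k=t_k/r_k$, which also increases with $k$, and let $K(a)=\#\{k\ge1:s_k\le|a|\}$. If $|a_k|\ge s_k$, event $k$ is flagged whenever the component of $\xi_k$ along $a_k$ is positive. Given the SNRs, the flags are therefore independent, and their number $n$ has mean

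$$
\bar n\ge\tfrac12\langle K(a)\rangle . \tag{7}
$$

On $\mathcal E_B$ we also have

$$
Ns_k^3=t_k^3v_k\le CkL(k)^{3/2}. \tag{8}
$$

### 2.2. Deviations That a Catalog Can Reveal

#### 2.2.1. A Bound on the Power of Any Test

Fix $\kappa\in[1/2,1)$, and call an event *exposed* if $v<V_\kappa(u)$. We first bound the information carried by the other events. Relative to the single-event law under GR, they have the density

$$
f(v,z)=\Big\langle \mathbf 1_{\{v\ge V_\kappa(u)\}}\,e^{\theta\cdot z-|\theta|^2/2}\Big\rangle .
$$

Let $E_0$ denote expectation under GR. Set $\bar q=1-E_0f$ and $h^2=E_0(\sqrt f-1)^2$. Then $N\bar q\le\langle V_\kappa(u)\rangle$. Define also

$$
p=\frac{2}{1+\kappa}\in(1,2),\qquad \beta=\frac1p+(p-1)\kappa=1-\frac{(1-\kappa)^2}{2(1+\kappa)},\qquad W=\langle u^{1/2}+u^\beta\rangle .
$$

Note that $1/2<\beta<1$.

**Lemma.** $\;Nh^2\le C\,(N|\bar a|^2+W^2+W^p)$.

*Proof.* Norms refer to the measure $dv$ on $(0,N)$ times the standard Gaussian measure in $z$. Write $f-1=-q+Y_1+Y_2$, where $q(v)=\langle\mathbf 1_{\{v<V_\kappa(u)\}}\rangle$ and

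$$
Y_1=\big\langle\mathbf 1_{\{v\ge u\}}(e^{\theta\cdot z-|\theta|^2/2}-1)\big\rangle,\qquad
Y_2=\big\langle\mathbf 1_{\{V_\kappa(u)\le v<u\}}(e^{\theta\cdot z-|\theta|^2/2}-1)\big\rangle .
$$

Minkowski's integral inequality and Equation (3) give $\|q\|_2\le\langle u^{1/2}\rangle$.

In $Y_1$ we have $|\theta|\le1$. The Gaussian average of $Y_1^2$ is the average of $e^{\theta\cdot\theta'}-1$ over two independent draws from $G$, both restricted in this way. Since $e^x-1\le x+x^2$ for $|x|\le1$,

$$
\|Y_1\|_2\le\big\|\langle\theta\rangle\big\|_2+\big\|\langle\theta\,\mathbf 1_{\{v<u\}}\rangle\big\|_2+\big\|\langle|\theta|^2\mathbf 1_{\{v\ge u\}}\rangle\big\|_2 .
$$

The first term equals $\sqrt{3N}\,|\bar a|$. By Minkowski's inequality, each of the others is at most $\sqrt3\,\langle u^{1/2}\rangle$, because

$$
\int_0^u(u/v)^{2/3}dv=\int_u^\infty(u/v)^{4/3}dv=3u .
$$

In $Y_2$ we have $|\theta|^2\le2\kappa L(u)$. The Gaussian $L^p$ norm of $e^{\theta\cdot z-|\theta|^2/2}$ is $e^{(p-1)|\theta|^2/2}\le(e+u)^{(p-1)\kappa}$, and $v$ ranges over an interval of length at most $u$. Hence

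$$
\|Y_2\|_p\le2\big\langle u^{1/p}(e+u)^{(p-1)\kappa}\big\rangle\le CW .
$$

Finally, $(\sqrt f-1)^2\le m(f-1)$, where $m(y)=\min(|y|,y^2)$. This function satisfies $m(y+y')\le4m(y)+4m(y')\le4y^2+4|y'|^p$. Thus $Nh^2\le4\|Y_1-q\|_2^2+4\|Y_2\|_p^p$. ∎

To pass to the whole catalog, put $g=\prod_i\sqrt{f(v_i,z_i)}$. For any acceptance region $\mathcal A$,

$$
P_G(\mathcal A)\ge E_0[g^2\mathbf 1_{\mathcal A}],\qquad E_0g^2=(1-\bar q)^N,\qquad E_0g=\Big(1-\frac{\bar q+h^2}{2}\Big)^N . \tag{9}
$$

If $Nh^2\to0$ and $N\bar q\to\lambda'$, the variance of $g$ vanishes, and $g^2\to e^{-\lambda'}$ in $L^1$. Then, uniformly in $\mathcal A$,

$$
P_G(\mathcal A)\ge e^{-\lambda'}P_0(\mathcal A)-o(1). \tag{10}
$$

#### 2.2.2. Criterion for Detectability

**Result 1.** *Assume (A1)–(A3), and let $G$ depend on $N$ in any way.*

*(i) If $D\to\infty$, the power of the rank-weighted test tends to one.*

*(ii) If $D$ stays bounded, no sequence of tests has both error probabilities tending to zero, even if it is built with knowledge of $G$.*

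*(iii) If $D\to0$, the total variation distance between $P_G$ and $P_0$ tends to zero.*

*Proof.* (i) By passing to subsequences, we may assume that $\Lambda$ either diverges or stays bounded.

Suppose that it diverges. By Equation (8), $s_k\le|a|$ whenever $k\le V_\kappa(u)$, for a sufficiently large constant $\kappa$. Equation (3) and $\psi(u)\le A^3N$ then give

$$
K(a)\ge\min\{N,V_\kappa(u)\}-1\ge c\,\psi(u)-1 .
$$

By Equation (7), the probability of no flag is at most $e^{-\bar n}\le e^{-(c\Lambda-1)/2}\to0$.

Suppose instead that $\Lambda$ is bounded, so that $N|\bar a|^2\to\infty$. Write

$$
S=R\bar a+R^{-1}\sum_kr_k^2(a_k-\bar a)+R^{-1}\sum_kr_k\xi_k .
$$

The first term diverges and the last is standard Gaussian. By Equation (4), the middle term has mean square at most

$$
CN^{1/3}\langle|a|^2\rangle=CN^{-1/3}\langle u^{2/3}\rangle\le CN^{-1/3}(1+\Lambda).
$$

Hence $|S|\to\infty$ in probability.

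(ii) Take $\kappa=1/2$. We have $u^{1/2}+u^\beta\le C\psi(u)^{1/2}$ for $u\le1$, and $u^{1/2}+u^\beta\le C\psi(u)$ for $u>1$. So $W\le C(\Lambda^{1/2}+\Lambda)$. By the Lemma and Equation (3), $Nh^2$ and $N\bar q$ are bounded, so $E_0g\ge c$ for large $N$. The Cauchy–Schwarz inequality and Equation (9) give

$$
c\le E_0g\le P_G(\mathcal A)^{1/2}+P_0(\mathcal A^c)^{1/2}.
$$

The two error probabilities cannot both vanish.

(iii) Now $Nh^2\to0$ and $N\bar q\to0$, and Equation (10) applies with $\lambda'=0$. ∎

#### 2.2.3. Exact Power against Rare Deviations

The error bar of the loudest event is of order $N^{-1/3}$. The next result concerns populations in which a typical source deviates by much less than this.

**Result 2.** *Assume (A1)–(A3). Suppose that $u\to0$ in probability under $G$, that $N|\bar a|^2\to0$, and that $\Lambda\to\lambda<\infty$. Then every test of level $\alpha$ has limiting power at most*

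$$
1-(1-\alpha)e^{-\lambda}, \tag{11}
$$

*and the power of the rank-weighted test converges to this value.*

*Proof.* Bounded values of $u$ contribute nothing to the limits of $W$, $\Lambda$ and $\langle V_\kappa\rangle$, by bounded convergence. As $u\to\infty$, we have $u^{1/2}+u^\beta=o(\psi)$ and $V_\kappa/\psi\to\kappa^{-3/2}$. Hence $W\to0$ and $\langle V_\kappa(u)\rangle\to\kappa^{-3/2}\lambda$ for each fixed $\kappa$.

For $\kappa<1$, the Lemma gives $Nh^2\to0$. By Equation (10), applied along subsequences, any test of level $\alpha$ accepts with limiting probability at least $(1-\alpha)\exp(-\kappa^{-3/2}\lambda)$. Letting $\kappa\uparrow1$ proves the bound.

We now show that it is attained. Let $\Pi(r)\ge1-\alpha$ be the probability that the rank-weighted test accepts under GR, given the SNRs. For fixed $k$, the correlation $r_k/R$ between $S$ and $z_k$ tends to zero in probability. So, for each fixed $j$,

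$$
\Pi(r)\le(1-\alpha)^{\omega_0+\dots+\omega_j}+o_p(1).
$$

Since $\sum_{k>j}\omega_k\to0$ as $j\to\infty$, uniformly in $N$, we obtain $\Pi(r)\to1-\alpha$ in probability.

Anderson's inequality states that translating a symmetric convex set cannot increase its centered Gaussian measure [27]. Given the SNRs and any deviations, the acceptance probability is therefore at most $\Pi(r)$.

Fix $\kappa>\kappa'>1$ and a large $B$. Call an event *conspicuous* if $B\le v<V_\kappa(u)$. For large $N$ we have $V_\kappa(u)<N$, so the number of such events is binomial with mean $\langle(V_\kappa(u)-B)_+\rangle\to\kappa^{-3/2}\lambda$. The probability that there is none tends to $\exp(-\kappa^{-3/2}\lambda)$.

By the Chernoff bound, $v_k\ge k/2$ for all $k\ge B$, except with probability at most $\sum_{k\ge B}(e/4)^{k/2}$. A conspicuous event then has rank $k\le2v$. For large $B$, Equation (6) gives $t_k^2\le2\kappa'L(v)$, whereas $|\theta|^2>2\kappa L(v)$. The event escapes being flagged with probability at most

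$$
\Phi\big(-(\sqrt\kappa-\sqrt{\kappa'})\sqrt{2L(B)}\big),
$$

where $\Phi$ is the standard normal distribution function.

The limiting acceptance probability is thus at most $(1-\alpha)\exp(-\kappa^{-3/2}\lambda)$, plus terms that vanish as $B\to\infty$. Let $B\to\infty$ and then $\kappa\downarrow1$. ∎

For example, let a fraction $\epsilon\to0$ of the sources deviate by a fixed amount $|a|$. The number of events that is necessary and sufficient to reach the power in Equation (11) is

$$
N\simeq\lambda\,\frac{[2\ln(1/\epsilon)]^{3/2}}{\epsilon\,|a|^3}. \tag{12}
$$

The test reaches this value, including the constant, without knowing $\epsilon$ or $a$.

### 2.3. Comparison with Existing Methods of Combining Events

In this section $d=1$, and the existing methods are applied to $a$. This is the same as applying them to $\delta$ when the error bars are a common multiple of $1/\rho$, as in Reference [12]. We compare each catalog with its *GR twin*, which has the same $r_i$ and $\xi_i$ but $a_i=0$.

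#### 2.3.1. Common-Value and Gaussian Hierarchical Analyses

The hierarchical log-likelihood, relative to GR, is

$$
\ell(\mu,\sigma)=\sum_k\Big[\tfrac12w_kz_k^2+\tfrac12\ln(1-w_k)+(1-w_k)\big(\mu r_kz_k-\tfrac12\mu^2r_k^2\big)\Big],\qquad w_k=\frac{r_k^2\sigma^2}{1+r_k^2\sigma^2}.
$$

We take a flat prior on a fixed box $|\mu|\le\mu_{\max}$, $0\le\sigma\le\sigma_{\max}$. The quantile $Q_{\rm GR}$ is the posterior probability of $\{\ell>0\}$. The common-value analysis is the slice $\sigma=0$.

**Result 3.** *Assume (A1)–(A3), and suppose that*

$$
N\bar a^2\to0,\qquad \sqrt N\,\langle|a|^{3/2}\rangle\to0. \tag{13}
$$

*Then the total variation distance between the posteriors of the catalog and of its GR twin tends to zero in probability. So do the differences in $Q_{\rm GR}$, in the log Bayes factor and in $\max\ell$. The same holds for the common-value analysis. Any fixed posterior quantile of $\sigma$ is $O_p(N^{-1/3})$.*

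*Proof.* Put $x=\sqrt N\mu$ and $y=N^{1/3}\sigma$, so that $w_k=y^2v_k^{-2/3}(1-w_k)$. The factors $1-w_k$ lie in $[0,1]$ and increase with $k$. Summation by parts gives, for any numbers $b_k$,

$$
\sup_\sigma\Big|\sum_k(1-w_k)b_k\Big|\le\max_j\Big|\sum_{k\ge j}b_k\Big| . \tag{14}
$$

For independent centered $b_k$, Kolmogorov's inequality makes the right side $O_p\big((\sum_k\mathrm{Var}\,b_k)^{1/2}\big)$.

The log-likelihood of the twin is

$$
\begin{aligned}
\ell_0={}&\frac{y^2}{2}\sum_k(1-w_k)v_k^{-2/3}(\xi_k^2-1)+\frac{x}{\sqrt N}\sum_k(1-w_k)r_k\xi_k\\
&+\frac12\sum_k\big[w_k+\ln(1-w_k)\big]-\frac{x^2}{2N}\sum_k(1-w_k)r_k^2 .
\end{aligned}
$$

By Equations (4) and (14), the first two terms are $O_p(1)(y^2+|x|)$, uniformly on the box.

The third term is at most $-\frac14\sum_kw_k^2$. On $\mathcal E_B$ we have $w_k\ge c$ for $k\le y^3$, and $y^3\le\sigma_{\max}^3N$. This term is therefore at most $C-cy^3$. It is also at least $-\frac12y^4\sum_kv_k^{-4/3}$.

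The fourth term lies between $-Cx^2$ and $-x^2/[2(1+\sigma_{\max}^2)]$. Hence there is an $X=O_p(1)$ such that

$$
\ell_0\le X(1+|x|+y^2)-c(x^2+y^3)\ \text{ on the box},\qquad \ell_0\ge-X\ \text{ for }|x|,y\le1 . \tag{15}
$$

The deviations change the log-likelihood by

$$
\ell-\ell_0=\frac12\sum_kw_k\theta_k^2+\sum_kw_k\theta_k\xi_k+\frac{x}{\sqrt N}\sum_k(1-w_k)r_k^2a_k .
$$

Let $J=\sum_kv_k^{-2/3}\theta_k^2=\sum_ku_k^{2/3}v_k^{-4/3}$. Then

$$
E\sum_k\min(1,u_k^{2/3}v_k^{-4/3})\le\Big\langle\int_0^\infty\min(1,u^{2/3}v^{-4/3})\,dv\Big\rangle=4\langle u^{1/2}\rangle .
$$

Since $\langle u^{1/2}\rangle=\sqrt N\langle|a|^{3/2}\rangle\to0$, we have $J\to0$ in probability.

The first term of $\ell-\ell_0$ is at most $y^2J/2$. By Equation (14), the second is $y^2O_p\big((v_1^{-2/3}J)^{1/2}\big)$.

In the third, write $a_k=\bar a+(a_k-\bar a)$. The mean contributes at most $C|x|\sqrt N|\bar a|$. The centered part is covered by Equation (14), with total variance

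$$
N^{-1}\langle a^2\rangle\sum_kr_k^4\le CA^{1/2}N^{-1/6}\langle u^{1/2}\rangle\to0 .
$$

Altogether, uniformly on the box,

$$
|\ell-\ell_0|\le\eta_N(|x|+y^2),\qquad\eta_N\to0\ \text{in probability}. \tag{16}
$$

Equations (15) and (16) and dominated convergence give $\int|e^\ell-e^{\ell_0}|\,dx\,dy\to0$, while $\int e^{\ell_0}dx\,dy\ge2e^{-X}$. This proves the claims about the posteriors and the Bayes factors. The same bounds confine the posterior mass and the maxima to $|x|,y=O_p(1)$, where $\ell-\ell_0\to0$ uniformly. This proves the claims about $\max\ell$ and $\sigma$.

At fixed $y$, $\ell_0$ is quadratic in $x$ with curvature bounded away from zero. The set $\{|\ell_0|\le\eta\}$ therefore has area $O(\sqrt\eta)$ in any bounded region. It follows that the two values of $Q_{\rm GR}$ agree in the limit. The argument applies equally to the slice $y=0$. ∎

In the example of Equation (12), the conditions in Equation (13) hold whenever $N\epsilon^2\to0$. The hierarchical method thus needs at least of order $\epsilon^{-2}$ events, nearly the square of the optimal number. This is compatible with Reference [11], which concerns eventual detection of a fixed population.

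#### 2.3.2. Mixture Model and Single-Event Screening

The method of Reference [14] starts from the single-event Bayes factors

$$
\mathcal B(r,z)=\int\pi(a')\,e^{ra'z-r^2a'^2/2}\,da' ,
$$

where we take $\pi$ to be a fixed bounded prior density. It infers the deviating fraction $\nu$ from

$$
M(\nu)=\prod_i\big[1-\nu+\nu\,\mathcal B(r_i,z_i)\big],
$$

with a flat prior on $[0,1]$. Another natural procedure screens all events at one threshold $t$, chosen so that $P(|\xi|>t)=\alpha/N$.

**Result 4.** *Assume (A1)–(A3), and suppose that*

$$
N\langle|a|^3\rangle=o(\ln^{3/2}N). \tag{17}
$$

*Then the catalog and its GR twin have asymptotically the same posterior of $\nu$, in total variation, and the same log Bayes factor. With probability tending to one, the screen gives the same verdict on both.*

*Proof.* Let $T=\sqrt{2\ln N}$. The expected number of events with $|\theta|>T/100$ is at most $10^6\langle u\rangle/T^3\to0$. Also $P(\max_i|\xi_i|>T)\to0$. We may therefore assume that $|\theta_i|\le T/100$ and $|\xi_i|\le T$ for all $i$.

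Completing the square gives $|\partial_z\mathcal B|\le C(1+|z|)e^{z^2/2}/r$. Hence

$$
|\mathcal B(r,\xi+\theta)-\mathcal B(r,\xi)|\le C|a|\,T\,N^{0.03}e^{\xi^2/2}.
$$

We have $E[e^{\xi^2/2}\mathbf 1_{\{|\xi|\le T\}}]\le T$ and $\langle|a|\rangle\le N^{-1/3}\langle u\rangle^{1/3}\le CN^{-1/3}T$. By Markov's inequality, the sum of these differences over the catalog is below $N^{3/4}$ with probability tending to one. Let $M_0$ be the likelihood of the twin and $\nu_0=N^{-4/5}$. Then

$$
|\ln M-\ln M_0|\le2N^{-1/20}\qquad\text{for }\nu\le\nu_0 .
$$

It remains to exclude larger $\nu$. The event $|z|>2\sqrt{\ln N}$ has probability at most $2N^{-2}$ under GR, and at least $c\nu_0\ln^{-3/2}N$ under the mixture with fraction $\nu_0$. The squared Hellinger distance between these single-event laws is thus at least $c\nu_0\ln^{-3/2}N$. It follows that

$$
E_0\sqrt{M_0(\nu_0)}\le\exp\big(-cN^{1/5}\ln^{-3/2}N\big).
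$$

So $M_0(\nu_0)$ and $M(\nu_0)$ are below $N^{-2}$ with probability tending to one. Both log-likelihoods are concave and vanish at $\nu=0$, so this bound extends to all $\nu\ge\nu_0$. That range is negligible, because both evidences are at least $\int_0^1(1-\nu)^Nd\nu=1/(N+1)$.

For the screen, $t/T\to1$. The expected number of events with $|\theta|>t^{-2}$ is at most $t^6\langle u\rangle$. Each of them changes its verdict with probability at most $P(|\xi|>t/2)=N^{-1/4+o(1)}$. Any other event changes its verdict only if $\big||\xi|-t\big|\le t^{-2}$, which has probability $O(1/(tN))$. The expected number of changes tends to zero. ∎

Running all these methods together does not close the gap. Let a fraction $\epsilon=1/\ln N$ of the sources have

$$
a=\pm N^{-1/3}\epsilon^{-3/5}, \tag{18}
$$

with both signs equally likely. Then $\bar a=0$, $\sqrt N\langle|a|^{3/2}\rangle=\epsilon^{1/10}$ and $N\langle|a|^3\rangle=\ln^{4/5}N$, so Results 3 and 4 both apply. Yet $\Lambda$ grows as $\ln^{4/5}N/(\ln\ln N)^{3/2}$, and the rank-weighted test rejects GR with probability tending to one.

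The gain over this combination of methods is unbounded but only logarithmic, because the screen succeeds once $N\langle|a|^3\rangle/\ln^{3/2}N\to\infty$.

### 2.4. Constraints on the Population of Deviations

The example in Equation (18) also shows that a hierarchical limit on $\sigma$ need not bound the true scatter. There $\langle a^2\rangle^{1/2}=N^{-1/3}\epsilon^{-1/10}$, while the reported limit is $O_p(N^{-1/3})$. The limit falls below the true scatter with probability tending to one.

The number $n$ of flagged events provides a valid replacement, for any $d$. For $\gamma\in(0,1)$, let $\lambda_+(n)$ be the root $\lambda>n$ of

$$
\lambda-n-n\ln(\lambda/n)=\ln(1/\gamma),
$$

with $\lambda_+(0)=\ln(1/\gamma)$. Set $s_{N+1}=A$.

**Result 5.** *Assume (A1) and (A2). For every $N$, every set of SNRs and every $G$, the following hold simultaneously with probability at least $1-\gamma$:*

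$$
G(|a|\ge s_k)\le\frac{2\lambda_+(n)}{k}\qquad(1\le k\le N), \tag{19}
$$

$$
\langle|a|^2\rangle\le U^2\equiv s_1^2+2\lambda_+(n)\max_{1\le k\le N}\frac{\min(s_{k+1},A)^2}{k}. \tag{20}
$$

*Under (A3) and GR, $U=O_p(N^{-1/3})$. No limit on $\langle|a|^2\rangle^{1/2}$ that is valid for every $G$ can be $o_p(N^{-1/3})$ under GR.*

*Proof.* For $j<\bar n$, the Chernoff bound for independent indicators gives

$$
P(n\le j)\le\exp\{-[\bar n-j-j\ln(\bar n/j)]\}.
$$

Apply it to the largest integer $j$ with $\lambda_+(j)<\bar n$, if there is one. This gives $P(\lambda_+(n)<\bar n)\le\gamma$. By Equation (7), $\langle K(a)\rangle\le2\lambda_+(n)$ with probability at least $1-\gamma$.

Equation (19) follows because $K(a)\ge k$ when $|a|\ge s_k$. For Equation (20), note that $|a|<s_1$ if $K(a)=0$, and that $|a|\le\min(s_{k+1},A)$ if $K(a)=k\ge1$. So $|a|^2$ is at most $s_1^2$ plus $K(a)$ times the maximum in Equation (20). Averaging over $G$ gives the bound.

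Under GR, $\bar n\le-\ln(1-\alpha)$, so $\lambda_+(n)=O_p(1)$. By Equation (8), $s_{k+1}^2/k\le CN^{-2/3}k^{-1/3}L(k)\le CN^{-2/3}$ for $k<N$. The term with $k=N$ is $A^2/N$. Hence $U=O_p(N^{-1/3})$.

Finally, let $U'$ be any valid limit and let $b_N\to0$. Take $a=\pm b_NN^{-1/3}$ along one axis, with equal probabilities. Then $D\to0$, and Result 1(iii) gives

$$
P_0(U'<b_NN^{-1/3})\le P_G(U'<b_NN^{-1/3})+o(1)\le\gamma+o(1).
$$

So $U'$ cannot be $o_p(N^{-1/3})$. ∎

Dividing Equation (20) by $2\rho_{\rm th}^2$ bounds the population average of $1-\mathrm{FF}$ due to the tested parameters, at order $N^{-2/3}$.

The change from the $N^{-1/4}$ scaling of Reference [11] to $N^{-1/3}$ comes from the SNR distribution. It means that the best valid limit on the scatter has the same order as the error bar of the loudest event. This is in line with the observation that single loud events rival the combined bounds [9].

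## 3. Summary

We have determined which populations of deviations from GR a catalog can reveal, and given one test that reveals all of them. The table collects the conditions.

| Method | Condition | Outcome |
|---|---|---|
| Any test | $D\to0$ | no power beyond its level |
| Rank-weighted test | $D\to\infty$ | power tends to one |
| Common-value and Gaussian hierarchical | Equation (13) | same output as under GR |
| Fixed-prior mixture and single-event screen | Equation (17) | same output as under GR |

For rare deviations, the rank-weighted test attains the optimal power in Equation (11). Its count of flagged events also gives limits that hold at finite $N$ without a model for the shape of the population.

We have not applied the test to data, so the numerical bounds in References [3,4] are not updated here. The optimality statements are asymptotic and involve slowly varying logarithms. They do not quantify the gain for a catalog of the present size. They also assume Gaussian single-event likelihoods and neglect cosmological evolution.

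The lower bounds concern tests based on $(r_i,z_i)$. A method that exploits a regular dependence of the deviation on the source parameters, such as that of Reference [15], can do better when such a dependence exists. Mixtures whose non-GR component has a fitted width [13] lie outside Result 4, although they obey the lower bounds of Results 1 and 2.

Waveform errors can accumulate in a catalog and mimic a violation [16]. If they shift each $a_i$ by at most $\eta$, the triangle inequality shows that the thresholds $t_k+\eta r_k$ and $t_0+\eta R$ keep the false-alarm probability at most $\alpha$. We make no optimality claim for this variant.

## Abbreviations

FF, fitting factor; GR, general relativity; GW, gravitational wave; SNR, signal-to-noise ratio.
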